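\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cH}{{\cal H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hi}{\hat{\bar i}}
\newcommand{\hc}{\hat{\bar\chi}}

\title{A short proof of the resonance identities for symmetric closed
characteristics on star-shaped hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\it Liu and Long proved two resonance identities for the symmetric closed
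characteristics on a symmetric compact star-shaped hypersurface in $\R^{2n}$, when
these are finite in number and possibly degenerate. We give a short proof. The
global Morse theory comes from comparing one explicit dual action functional with
two quadratic forms, and all the local theory comes from one Lyapunov--Schmidt
equation. The same method gives the identities of Liu, Long and Wang for all closed
characteristics. As an application we reprove that if a symmetric star-shaped
hypersurface in $\R^4$ has exactly two closed characteristics, then both are
elliptic.}
\end{abstract}

\section{Introduction and main results}

A compact $C^3$ hypersurface $\Sigma\subset\R^{2n}$ is {\it star-shaped} if it meets
each ray from the origin once and transversally, and {\it symmetric} if
$\Sigma=-\Sigma$. Let $N_\Sigma$ be its outer normal field, scaled so that
$N_\Sigma(y)\cdot y=1$, and let
$J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$. A {\it closed
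characteristic} is a pair $(\tau,y)$, with $\tau>0$ and $y:\R\to\Sigma$, such that
\begin{equation}\label{cc}
\dot y=JN_\Sigma(y),\qquad y(\tau)=y(0).
\end{equation}
It is {\it prime} if $\tau$ is the least period of $y$, {\it symmetric} if
$y(\R)=-y(\R)$, and {\it elliptic} if its Floquet multipliers all have modulus one.
We write $y^m$ for the iterate $(m\tau,y)$. Prime closed characteristics with the same
image are counted as one.

Viterbo \cite{Vit} found identities relating the mean indices of the closed
characteristics when these are finite in number and all their iterates are
non-degenerate. Degenerate orbits were allowed by Wang, Hu and Long \cite{WHL} for
convex $\Sigma$, and by Liu, Long and Wang \cite{LLW} for star-shaped $\Sigma$. For
symmetric orbits, Liu and Long treated the convex case in \cite{LL1} and the
star-shaped case in \cite{LL2}; a recent application is given in \cite{LLX}. There are
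also versions of these identities in contact homology, due to Ginzburg and Kerman
\cite{GiK}, Hryniewicz and Macarini \cite{HrM}, and Ginzburg and G\"oren \cite{GiG}.

Our first aim is a short proof of Theorem 1.1 of \cite{LL2}. The index $\bar i$, nullity
$\bar\nu$, mean index $\hi$ and critical type numbers $\bar k_l$ in it are recalled in
Definition \ref{def}.

\begin{theorem}\label{main}
Let $\Sigma\subset\R^{2n}$ be symmetric and star-shaped, with only finitely many prime
symmetric closed characteristics $(\tau_j,y_j)$, $1\le j\le k$. For each $y=y_j$, the
numbers $\bar\nu(y^m)$, $(-1)^{\bar i(y^m)}$ and $\bar k_l(y^m)$ are periodic in the odd
integer $m$. If $\bar K(y)\in2\N$ is their least common period, the average Euler
characteristic of $y$ is therefore
\begin{equation}\label{avg}
\hc(y)=\frac2{\bar K(y)}\sum_{m<\bar K(y),\ m\ {\rm odd}}\ \sum_{l=0}^{2n-2}
(-1)^{\bar i(y^m)+l}\,\bar k_l(y^m)\in\Q .
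\end{equation}
Moreover,
\begin{equation}\label{res}
\sum_{\hi(y_j)>0}\frac{\hc(y_j)}{\hi(y_j)}=1,\qquad\qquad
\sum_{\hi(y_j)<0}\frac{\hc(y_j)}{\hi(y_j)}=0 .
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{Vit,LLW,LL2}, we use the dual action of a Hamiltonian made convex by adding
$K|x|^2/2$, and the final count is the usual one. The proof in \cite{LL2} carries
over two long arguments from \cite{Vit,LLW}. We replace both.

The first analyses the origin, a degenerate critical point at which the functional is
not smooth (Theorem 7.1 of \cite{Vit}, Section 5 of \cite{LLW}). We never look at this
point. We insert a set with the homology of a high-dimensional sphere between two
sublevel sets (Lemma \ref{sandwich}). This also lets us use the explicit Hamiltonian
$aH/(1+H)$, with no cut-off.

The second shows that the critical modules do not depend on $K$ or on the Hamiltonian,
and are periodic under iteration (Sections 3 and 4 of \cite{LLW}). We read all three
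facts from the single equation \eqref{LS}.

Comparison with round balls goes back to the pinching theorems of \cite{EkL,BLMR}, and
Lemma \ref{sandwich}(ii) is an elementary analogue of the uniform vanishing of filtered
symplectic homology \cite{GiS}. Deducing periodicity from equality of nullities is the
idea of Gromoll and Meyer \cite{GM2}. Formula \eqref{dual} is a form of the known
comparison between the direct and the dual action; see for instance \cite{AbK}.
\end{remark}

Long \cite{Lo1} showed that if a convex hypersurface in $\R^4$ has exactly two closed
characteristics, then both are elliptic. Our second aim is the extension of this
result in Theorem 1.4 of \cite{LL2}.

\begin{theorem}\label{stab}
If a symmetric star-shaped hypersurface in $\R^4$ has exactly two prime closed
characteristics, then both are elliptic.
\end{theorem}

For smooth contact forms a stronger statement, which needs no symmetry, was later
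proved by Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL} using embedded
contact homology. The proof below follows the strategy of \cite{LL2}, but needs neither
the common index jump theorem nor most of the case analysis there.

Sections 2--4 contain the proof of Theorem \ref{main}. Section 5 adapts it to all
closed characteristics, and Section 6 proves Theorem \ref{stab}. No result of
\cite{LL2} or \cite{LLW} is assumed. We use only standard Morse theory and the index
theory of linear systems, in the form stated in Section 2 and in (E), (P), (H) of
Section 6.

Homology has coefficients in $\Q$, and $H^{S^1}_*$ is Borel equivariant homology. The
floor and ceiling of $a$ are $[a]$ and $\lceil a\rceil$. For $T$-periodic functions,
$\la u,v\ra=\frac1T\int_0^Tu\cdot v\,dt$. The symbols $\|\cdot\|$ and $\perp$ always refer
to this inner product.

\section{The variational setting for symmetric closed characteristics}

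Let $H$ be half the square of the gauge function of $\Sigma$. It is positively
homogeneous of degree two and $C^3$ off the origin. Its gradient $H'$ is Lipschitz, and
$H'=N_\Sigma$ on $\Sigma=\{H=\frac12\}$.

In Sections 2--4, $\Sigma$ is as in Theorem \ref{main}, so $H$ is even. If $(\tau,y)$ is
prime and symmetric, then $-y=y(\cdot+\sigma)$ with $0<\sigma<\tau$ and
$2\sigma\in\tau\Z$, so $\sigma=\tau/2$. Hence the solutions of \eqref{cc} with
$y(t+\tau/2)=-y(t)$ are, up to time shifts, the iterates $y_j^m$ with $m$ odd. In these
sections $m$ is always odd.

Fix $T>0$ and put
\[
E=\{u\in L^2(\R/T\Z,\R^{2n}) : u(t+T/2)=-u(t)\},\qquad X=E\cap W^{1,2},\qquad
L=-J\tfrac d{dt}.
\]
The circle $S^1=\R/T\Z$ acts by time shifts. The eigenvalues of $L$ are the odd multiples
of $2\pi/T$, each of multiplicity $2n$. In particular $L:X\to E$ is invertible.

Let $F:\R^{2n}\to\R$ be even with Lipschitz gradient. Choose $K>0$ such that
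$F_K=F+\frac K2|x|^2$ is uniformly convex and $A=L+K$ is invertible. Let $e$ be the number
of eigenvalues of $L$ in $(-K,0]$, with multiplicity:
\[
e=2n\big([KT/2\pi]-[KT/4\pi]\big).
\]
With $F_K^*$ the Fenchel conjugate of $F_K$, the direct and dual actions on $X$ are
\[
\Phi(x)=\tfrac12\la Lx,x\ra-\frac1T\int_0^TF(x)\,dt,\qquad
\Psi(z)=\frac1T\int_0^TF_K^*(Az)\,dt-\tfrac12\la Az,z\ra .
\]
We give $X$ the norm $\|Az\|$. The functional $\Psi$ is $S^1$-invariant, has a Lipschitz
gradient, and
\begin{equation}\label{grad}
d\Psi(z)\zeta=\la x-z,A\zeta\ra,\qquad\text{where }F_K'(x)=Az .
\end{equation}
Conversely, given $x\in X$, put $v=Lx-F'(x)$ and $z=x-A^{-1}v$. Then $Az=F_K'(x)$, so
$F_K^*(Az)=Az\cdot x-F_K(x)$, and
\begin{equation}\label{dual}
d\Psi(z)=\la v,\cdot\,\ra,\qquad \Psi(z)=\Phi(x)-\tfrac12\la A^{-1}v,v\ra .
\end{equation}
Thus the critical points of $\Psi$ are the solutions of $Lx=F'(x)$, and $\Psi=\Phi$ there.
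The critical modules of an isolated critical orbit $S^1\cdot x$ at level $c$ are
\[
C_{S^1,q}(\Psi,S^1\cdot x)=H^{S^1}_q\big(\{\Psi\le c\},\ \{\Psi\le c\}\setminus S^1\cdot x\big).
\]

\begin{definition}\label{def}
Let $(\tau,y)$ be prime and symmetric. A curve $x(t)=\rho\,y(m\tau t/T)$, $\rho>0$,
{\it represents} $y^m$ if near its image $F=h(H)$, where $h$ is $C^3$, $h''<0$ and
$h'(\rho^2/2)=m\tau/T$. Such an $x$ is a critical point of $\Psi$. Let $\gamma$ be the
fundamental solution of $\dot z=JF''(x(t))z$, and let $i_\omega,\nu_\omega$ be the
Maslov-type index and nullity \cite{Lo2}. Put
\[
\bar i(y^m)=i_{-1}(\gamma|_{[0,T/2]}),\qquad \bar\nu(y^m)=\nu_{-1}(\gamma|_{[0,T/2]}),\qquad
\hi(y)=\lim_{m\to\infty}\bar i(y^m)/m,
\]
\[
\bar k_l(y^m)=\dim C_{S^1,\,e+\bar i(y^m)+l}(\Psi,S^1\cdot x),\qquad
\bar\chi(y^m)=\sum_l(-1)^{\bar i(y^m)+l}\,\bar k_l(y^m).
\]
Finally, $\hc(y)$ is the mean of the sequence $\bar\chi(y),\bar\chi(y^3),\bar\chi(y^5),\dots$
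\end{definition}

Section 3 shows that these numbers do not depend on $T,F,K$. They are the invariants
of \cite{LL2}. Indeed, the functional used there is $\frac T2\Psi$ for a Hamiltonian which
near each orbit is $h(H)$, with $h(s)=a\varphi(\sqrt{2s})$ and $(\varphi'(t)/t)'<0$, that
is, $h''<0$. There $\bar k_l$ is described on a characteristic manifold, which gives the
same number by (M2) below.

We now list the results that we quote. For a function $f$ with an isolated critical
point at $0\in\R^d$, let $C_*(f,0)=H_*(\{f\le f(0)\},\{f\le f(0)\}\setminus0)$. If $f$ is
$C^2$, these groups are finite-dimensional and vanish outside the degrees $0,\dots,d$.
Below, $\Gamma$ is a finite group acting orthogonally on $\R^d$.

\begin{itemize}
\item[(M1)] {\it Morse relations} (\cite{Cha}, Chapter I). Let $\Psi$ satisfy the
Palais--Smale condition and have finitely many critical orbits. Put $X^c=\{\Psi<c\}$. Let
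$M_q$ be the sum of $\dim C_{S^1,q}$ over the critical orbits with $c\le\Psi<c'$, and
suppose $\sum M_q<\infty$. Then
$M_q=\dim H_q^{S^1}(X^{c'},X^c)+u_q+u_{q-1}$ for some integers $u_q\ge0$.

\item[(M2)] {\it Shifting} \cite{GM1}. Let $f$ be $\Gamma$-invariant and $C^3$, with an
isolated critical point $0$. Let $\cN$ be the kernel of $f''(0)$ and $\cal E$ its negative
space. For small $w\in\cN$, let $g(w)$ be the value of $f$ at the unique small point of
$w+\cN^\perp$ where $\nabla f\in\cN$. Then $C_{l+\dim\cal E}(f,0)\cong C_l(g,0)$, the action
of $\Gamma$ being twisted by its orientation character on $\cal E$.

\item[(M3)] {\it Continuation} (\cite{Cha}, Chapter I; \cite{MaW}, Chapter 8). In a
$C^2$-continuous family of $\Gamma$-invariant functions on a fixed ball, each having $0$
as its only critical point, the $\Gamma$-module $C_*(f,0)$ is constant.
\end{itemize}
The usual proofs of (M2) and (M3) use only the implicit function theorem, gradient
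flows and radial cut-offs, all of which commute with $\Gamma$.

\begin{itemize}
\item[(I1)] (\cite{Vit}, Lemma 6.4, with \cite{HuL}, Theorem 2.1.) Let $B(t)$ be
continuous, symmetric and $T$-periodic, with $B+K>0$ and $KT\notin2\pi\Z$. Let $\gamma$ be
the fundamental solution of $\dot z=JBz$. On $W^{1,2}(\R/T\Z,\R^{2n})$ the form
\begin{equation}\label{hess}
\cQ(\zeta,\zeta')=\la(B+K)^{-1}A\zeta-\zeta,\,A\zeta'\ra
\end{equation}
has Morse index $2n[KT/2\pi]+n+i_1(\gamma|_{[0,T]})$.

\item[(I2)] (\cite{Lo2}, Chapters 5, 6, 9, 10.) For a symplectic path $\psi$ and
$|\omega|=1$, the index $i_\omega(\psi)=i_{\bar\omega}(\psi)$ is constant under deformations
of $(\omega,\psi)$ with constant $\nu_\omega(\psi)$. For all $p\in\N$, Bott's formula
$i_{\pm1}(\psi^p)=\sum_{\omega^p=\pm1}i_\omega(\psi)$ holds, and
$|i_1(\psi^p)-p\,\hat i(\psi)|\le n$. Here $\hat i(\psi)$ is the mean of $i_\omega(\psi)$
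over the unit circle.
\end{itemize}

\section{Invariance and periodicity of the critical modules}

Fix a prime symmetric $(\tau,y)$ and a representative of $y^m$. Rescale time and space,
replacing $F$ by $(T/m\tau)\rho^{-2}F(\rho\,\cdot)$ and $K$ by $KT/m\tau$. This multiplies
$\Psi$ by a positive constant, reparametrizes $\gamma$, and preserves $e$. So we may
assume
\[
T=m\tau,\qquad x=y,\qquad h'(\tfrac12)=1 .
\]
The germs $h$ at $\frac12$ with $h'(\frac12)=1$ and $h''<0$ form a convex set. Put
$B(t)=F''(y(t))$, let $\cQ$ be the form \eqref{hess} on $X$, and let
$\cN_m=\ker(L-B)\subset X$. This space is also the kernel of $\cQ$.

We have $B=H''(y)+\kappa\,H'(y)\otimes H'(y)$ with $\kappa=h''(\frac12)<0$. Hence $\dot y$
and $y+\kappa t\dot y$ solve $\dot z=JBz$. They span a symplectic plane. Its symplectic
complement $\xi_t$ is preserved by $\gamma$, and on $\xi_t$ we have $B=H''(y)$. Since
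$\xi_{\tau/2}=\xi_0$, we get a map $P=-\gamma(\tau/2)|_{\xi_0}$ which does not depend on
$h$. Because $\kappa\ne0$,
\begin{equation}\label{ker}
\cN_m=\R\dot y\oplus\{\gamma(\cdot)z : z\in\ker(P^m-I)\},\qquad
\bar\nu(y^m)=\dim\cN_m\le2n-1,
\end{equation}
and this space does not depend on $h$ either.

\begin{lemma}\label{index}
The index $\bar i(y^m)$ is independent of all choices, and $\cQ$ has Morse index
$e+\bar i(y^m)$. Moreover $\bar i(y^m)-\bar i(y)$ is even and
$|\bar i(y^m)-m\hi(y)|\le2n$.
\end{lemma}

\begin{proof}
Independence follows from \eqref{ker} and (I2). Put $\psi=\gamma|_{[0,\tau/2]}$. Since $B$ is
$\tau/2$-periodic, Bott's formula gives
\begin{equation}\label{bott}
\bar i(y^m)=\sum_{\omega^m=-1}i_\omega(\psi)=i_1(\psi^{2m})-i_1(\psi^m).
\end{equation}
The first expression gives the parity, on pairing $\omega$ with $\bar\omega$. The second
gives $\hi(y)=\hat i(\psi)$ and the estimate. The $T$-periodic functions are the
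$\cQ$-orthogonal sum of $X$ and the $T/2$-periodic functions. So the Morse index is found
by subtracting (I1) for $T/2$ from (I1) for $T$. (If $KT\in4\pi\Z$, first move $K$ slightly.
This preserves $e$ and the kernel of $\cQ$, hence its index.)
\end{proof}

The isotropy group $\Z_m$ of $y$ is generated by the time shift by $\tau$. For a subspace
$V\subset X$ containing $\dot y$, write $V'=V\cap\dot y^\perp$.

\begin{proposition}\label{local}
There is a $\Z_m$-invariant $C^3$ germ $f_m$ on $\cN_m'$, with an isolated critical point at
$0$, such that for every representative $x$ of $y^m$ and every $l\in\Z$,
\[
C_{S^1,\,e+\bar i(y^m)+l}(\Psi,S^1\cdot x)\cong C_l(f_m,0)^{\Z_m}.
\]
In particular $\bar k_l(y^m)$ is finite, is independent of all choices, and vanishes unless
$0\le l\le\bar\nu(y^m)-1$. If $\bar\nu(y^m)=1$, then $\bar k_0(y^m)=1$.
\end{proposition}

\begin{proof}
Write $\cN=\cN_m$. Let $\ell$ be a Lipschitz constant of $F_K'$. Then $F_K^*-|u|^2/2\ell$ is
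convex and $(B+K)^{-1}\ge1/\ell$. Let $W$ be the sum of $\cN$ and the finitely many
eigenspaces of $A$ with eigenvalue in $[0,\ell]$. On $X\cap W^\perp$ the form
$\|A\zeta\|^2/\ell-\la A\zeta,\zeta\ra$ is positive definite. Hence $\cQ$ is positive definite
on $X\cap W^\perp$, and $\Psi$ is strictly convex on each translate of this space.

\smallskip
{\it Step 1. The reduced functions.} We consider two cases: (a) $V=\cN$ and
$\sigma\in[0,1]$; (b) $V=W$ and $\sigma=1$. Let $\Pi_V$ be the orthogonal projection onto $V$.
For small $w\in V$ we look for $(x,v)\in X\times V$ near $(y,0)$ with
\begin{equation}\label{LS}
Lx-F'(x)=v,\qquad \Pi_V\big(x-y-\sigma A^{-1}v\big)=w .
\end{equation}
The equations are $C^2$ near $(y,0)$, because $X\subset C^0$. Their linearization
\[
(\eta,v)\longmapsto\big((L-B)\eta-v,\ \Pi_V(\eta-\sigma A^{-1}v)\big)
\]
is a compact perturbation of the isomorphism $(\eta,v)\mapsto(A\eta,v)$. So it is invertible
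as soon as it is injective. Let $(\eta,v)$ be in its kernel. In case (a), $v$ lies in $\cN$
and in the range $\cN^\perp$ of $L-B$. So $v=0$, $\eta\in\cN$, and $\eta=\Pi_\cN\eta=0$. For
case (b), observe that
\begin{equation}\label{lin}
(L-B)\eta=v,\quad\zeta=\eta-A^{-1}v\qquad\Longrightarrow\qquad
A\zeta=(B+K)\eta,\quad\cQ(\zeta,\cdot)=\la v,\cdot\,\ra .
\end{equation}
Here $\zeta\perp W$ and $v\in W$, so $\cQ(\zeta,\zeta)=0$. Thus $\zeta=0$, and then $\eta=0$ and
$v=0$.

The implicit function theorem now gives a unique, hence equivariant, $C^2$ solution
$(x(w),v(w))$. Put
\[
f_{V,\sigma}(w)=\Phi(x)-\tfrac\sigma2\la A^{-1}v,v\ra .
\]
Then $df_{V,\sigma}=\la v,dx-\sigma A^{-1}dv\ra=\la v,dw\ra$. So $\nabla f_{V,\sigma}=v$, and
$f_{V,\sigma}$ is $C^3$.

We claim that $0$ is the only small critical point of $f_{V,\sigma}|_{V'}$. At such a point
$v\in\R\dot y$. But $\la v,\dot x\ra=\la Lx-F'(x),\dot x\ra=0$ and $\la\dot y,\dot x\ra>0$, so
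$v=0$. Then $H(x)$ is a constant $s$ near $\frac12$, and $x$ is a rescaled odd iterate of
period $h'(s)T$. These periods form a discrete set and $h'$ is strictly monotone, so
$s=\frac12$. Only finitely many iterates have period $T$, so $x$ is a small time shift of $y$.
Now $\la x-y,\dot y\ra=\la w,\dot y\ra=0$ forces $x=y$ and $w=0$. In case (a), all
neighbourhoods in this step can be chosen uniformly for $\sigma\in[0,1]$ and for $h$ in a
segment of germs.

\smallskip
{\it Step 2. From $\Psi$ to $f_{W,1}$.} The function
$\theta\mapsto\la z(\cdot+\theta)-y,\dot y\ra$ has positive derivative for $(z,\theta)$ near
$(y,0)$. So near $y$ the hyperplane $y+X'$ is a slice for the action. With rational
coefficients, the critical module is therefore the $\Z_m$-invariant part of the critical
group of $\Psi|_{y+X'}$ at $y$.

The slice is fibred by the spaces $y+w+(X\cap W^\perp)$, $w\in W'$. In case (b), the point
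$z(w)=x(w)-A^{-1}v(w)$ lies in the fibre over $w$. By \eqref{dual} it is critical on this
fibre, hence it is the strict minimum there, and $\Psi(z(w))=f_{W,1}(w)$. Contract each
fibre linearly to $z(w)$. This is equivariant and does not increase $\Psi$. Also, $y$ is the
only point over $w=0$ with $\Psi\le\Psi(y)$. Hence
\[
C_{S^1,*}(\Psi,S^1\cdot y)\cong C_*(f_{W,1}|_{W'},0)^{\Z_m}.
\]

{\it Step 3. From $f_{W,1}$ to $f_{\cN,1}$.} For $w\in W$ put $\zeta_w=dz(0)w$. Then
$\zeta_w-w\perp W$, and $\zeta_w=w$ for $w\in\cN$. By \eqref{lin},
$\cQ(\zeta_w,\cdot)=\la f_{W,1}''(0)w,\cdot\,\ra$. So the $\zeta_w$ form a $\cQ$-orthogonal
complement of $X\cap W^\perp$ in $X$, on which $\cQ$ is the Hessian of $f_{W,1}$. The Hessian
of $f_{W,1}|_{W'}$ thus has index $e+\bar i(y^m)$ and kernel $\cN'$.

Apply (M2) to this function. Its gradient lies in $\cN'$ exactly when $v\in\cN$. In that
case $(x,v)$ also solves \eqref{LS} for $V=\cN$, $\sigma=1$, with $w$ replaced by $\Pi_\cN w$.
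So the function $g$ of (M2) is $f_{\cN,1}|_{\cN'}$. A group of odd order preserves
orientations. Hence the module in the proposition is $C_l(f_{\cN,1}|_{\cN'},0)^{\Z_m}$.

\smallskip
{\it Step 4. Removing the choices.} By Step 1 and (M3) we may deform $\sigma$ from $1$ to $0$.
For $\sigma=0$, equation \eqref{LS} involves neither $K$ nor anything about $F$ except the
germ $h$. By (M3) again we may deform $h$ linearly to a germ fixed once and for all. Let
$f_m$ be $f_{\cN,0}|_{\cN'}$ for that germ.
\end{proof}

\begin{proposition}\label{period}
The numbers $\bar\nu(y^m)$, $(-1)^{\bar i(y^m)}$ and $\bar k_l(y^m)$ are periodic in $m$.
Consequently they are bounded, and \eqref{avg} holds.
\end{proposition}

\begin{proof}
Let $p$ be a common multiple of the orders of the roots of unity among the eigenvalues of
$P$, and let $m'=\gcd(m,p)$. By \eqref{ker}, $\cN_m=\cN_{m'}$. A solution of \eqref{LS} for
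$m'$, with $V=\cN_{m'}$ and $\sigma=0$, is then also a solution for $m$. By uniqueness
$f_m=f_{m'}$. The generators of $\Z_m$ and $\Z_{m'}$ act by the same time shift, so
$\bar k_l(y^m)=\bar k_l(y^{m'})$. Together with Lemma \ref{index}, this shows that $2p$ is a
period.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $T=1$, and choose $0<r_1\le r_2$ with $r_1\le|x|\le r_2$ on $\Sigma$. For a large number
$\lambda$ put
\[
\mu=\frac\lambda{r_1^2},\qquad a=2\mu r_2^2,\qquad h(s)=\frac{as}{1+s},\qquad F=h(H).
\]
Then $a>\lambda$ and
\begin{equation}\label{pinch}
\lambda H\le\tfrac\mu2|x|^2\le\tfrac a2H .
\end{equation}
The gradient $F'$ is bounded and Lipschitz. Fix $K\notin2\pi\Z$ larger than its Lipschitz
constant.

The function $h'$ decreases from $a$ to $0$. So the nonzero critical orbits of $\Psi$
represent the iterates $y_j^m$ with $m\tau_j<a$, once each. An iterate of period $\tau$ lies
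on the level $H=s$ with $h'(s)=\tau$, and its critical value is
\[
c(\tau)=\min_{s\ge0}\big(\tau s-h(s)\big)\in(-a,0).
\]
This is a strictly increasing function of $\tau\in(0,a)$.

The Palais--Smale condition holds. Indeed, if $d\Psi(z_i)\to0$, then \eqref{grad} gives
$Lz_i-F'(z_i)\to0$ in $E$. As $F'$ is bounded and $L$ is invertible, $z_i$ is bounded in $X$.
A subsequence converges in $E$, and then $Lz_i$ converges too.

For $\eta\ge0$ let $Q_\eta$ be the dual action of the Hamiltonian $\frac\eta2|x|^2$. On the
eigenspace of $L$ with eigenvalue $\alpha$,
\[
Q_\eta(z)=\frac{(K+\alpha)(\alpha-\eta)}{2(K+\eta)}\,\|z\|^2 .
\]
The negative space $U_\eta$ of this quadratic form is thus the sum of the eigenspaces with
$-K<\alpha<\eta$. Write $\dim U_\mu=e+D(\lambda)$. Then $D(\lambda)$ does not depend on $K$ and
tends to infinity with $\lambda$. For $b\ge0$, the set $\{Q_\eta<-b\}$ is equivariantly homotopy
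equivalent to $U_\eta\setminus0$, by linear projection and scaling. The Thom isomorphism gives
\begin{equation}\label{thom}
H^{S^1}_q\big(X,\{Q_\eta<-b\}\big)\cong H_{q-\dim U_\eta}({\bf C}P^\infty).
\end{equation}
Write $\cH_q=H^{S^1}_{e+q}$, $X^b=\{\Psi<b\}$ and $c=c(\lambda)$. Let $\beta_q=1$ for even
$q\ge0$, and $\beta_q=0$ otherwise.

\begin{lemma}\label{sandwich}
{\rm(i)} $\dim\cH_q(X,X^{-2a})=\beta_q$ for all $q$.

{\rm(ii)} The map $\cH_q(X,X^c)\to\cH_q(X,X^0)$ is zero for $q<D(\lambda)$.
\end{lemma}

\begin{proof}
Increasing the Hamiltonian decreases the dual action, and adding a constant to the
Hamiltonian subtracts the same constant from it.

(i) From $0\le F\le a$ we get $Q_0-a\le\Psi\le Q_0$. Therefore
\[
\{Q_0<-3a\}\subset X^{-3a}\subset\{Q_0<-2a\}\subset X^{-2a}.
\]
The first set includes into the third by a homotopy equivalence. The second includes into
the fourth by a homology isomorphism, since there is no critical value below $-a$. Hence
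all three inclusions are isomorphisms in equivariant homology. Now use \eqref{thom} and
$\dim U_0=e$.

(ii) By the definition of $c$ and \eqref{pinch}, $F\le\lambda H-c\le\frac\mu2|x|^2-c$. So
$\Psi\ge Q_\mu+c$, and
\[
X^c\subset Y\subset X^0,\qquad\text{where }Y=X^0\cap\{Q_\mu<0\}.
\]
It suffices to show that $\cH_q(X,Y)=0$ for $q<D(\lambda)$.

Let $0<\delta\le1$. Concavity of $h$ gives $F(\delta x)\ge\delta^2F(x)$, hence
$\Psi(\delta z)\le\delta^2\Psi(z)$ and $\delta Y\subset Y$. So the open sets $\delta^{-1}Y$ increase
as $\delta\to0$. Each inclusion $Y\subset\delta^{-1}Y$ is equivariantly homotopic, by scaling, to
the homeomorphism $z\mapsto z/\delta$.

By \eqref{pinch}, $F\ge\frac\mu2|x|^2$ where $H\le1$. The supremum defining $F_K^*(u)$ is
attained at a point which tends to $0$ with $u$. So $F_K^*(u)\le|u|^2/(2K+2\mu)$ for small
$u$, while $F_K^*(u)\le|u|^2/2K$ for all $u$. Fatou's lemma yields
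\[
\limsup_{\delta\to0}\delta^{-2}\Psi(\delta z)\le Q_\mu(z)\qquad\text{for all }z\in X .
\]
The union of the sets $\delta^{-1}Y$ is therefore the whole cone $\{Q_\mu<0\}$. Passing to the
direct limit, $\cH_q(X,Y)\cong\cH_q(X,\{Q_\mu<0\})$. By \eqref{thom} this vanishes for
$q<D(\lambda)$.
\end{proof}

Define the Morse type numbers
\[
M_q(\lambda)=\sum_{j,m\,:\ m\tau_j<\lambda}\bar k_{q-\bar i(y_j^m)}(y_j^m),\qquad
M_q=\lim_{\lambda\to\infty}M_q(\lambda)\le\infty ,
\]
and put $\Delta_q=M_q(a)-M_q(\lambda)$.

\begin{proposition}\label{morse}
There are integers $b_q,u_q\ge0$, depending on $\lambda$, such that
\[
M_q(\lambda)=b_q+u_q+u_{q-1}\ \text{ for all }q,\qquad
-\Delta_q\le b_q-\beta_q\le\Delta_{q+1}\ \text{ for }q+1<D(\lambda).
\]
\end{proposition}

\begin{proof}
Put $b_q=\dim\cH_q(X^c,X^{-2a})$. The equality is (M1) together with Proposition \ref{local}.
For $q<D(\lambda)$, Lemma \ref{sandwich}(ii) shows that $\cH_q(X,X^c)$ is a quotient of
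$\cH_q(X^0,X^c)$. By (M1) its dimension is at most $\Delta_q$. The inequalities now follow from
Lemma \ref{sandwich}(i) and the exact sequence
\[
\cH_{q+1}(X,X^c)\to\cH_q(X^c,X^{-2a})\to\cH_q(X,X^{-2a})\to\cH_q(X,X^c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{period}, only \eqref{res} remains. By Lemma \ref{index} and
Proposition \ref{local}, $y_j^m$ contributes to $M_q$ only if $|q-m\hi(y_j)|\le4n$. The
contributions are bounded. Hence $M_q$ is finite and bounded uniformly for $|q|>4n$.

Put $C=4n+2$ and let $N>C$. Choose $\lambda$ so large that $D(\lambda)>N+1$ and
$M_q(\lambda)=M_q$ for $C-1\le|q|\le N+1$. Proposition \ref{morse} then gives
$M_q=\beta_q+u_q+u_{q-1}$ for $C\le|q|\le N$. Alternating sums of this relation telescope, and
the remaining terms are bounded because $u_q,u_{q-1}\le M_q$. So, as $N\to\infty$,
\[
\sum_{q=C}^N(-1)^qM_q=\frac N2+O(1),\qquad\sum_{q=-N}^{-C}(-1)^qM_q=O(1).
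\]
With a bounded number of exceptions, $y_j^m$ contributes $\bar\chi(y_j^m)$ to the first sum if
$0<m\hi(y_j)\le N$, and nothing otherwise. For $\hi(y_j)>0$ there are $N/(2\hi(y_j))+O(1)$ such
odd $m$. By periodicity, the first sum equals
\[
\frac N2\sum_{\hi(y_j)>0}\frac{\hc(y_j)}{\hi(y_j)}+O(1).
\]
In the same way the second equals $\frac N2\sum_{\hi(y_j)<0}\hc(y_j)/|\hi(y_j)|+O(1)$. Divide
by $N$ and let $N\to\infty$.
\end{proof}

\section{The identities for all closed characteristics}

Theorem \ref{stab} also requires the identities of \cite{LLW}, which we now obtain in the
same way. Let $\Sigma$ be star-shaped, not necessarily symmetric, with finitely many prime
closed characteristics $y_j$. Let $E$ and $X$ consist of all $T$-periodic functions, drop
the evenness of $F$, and allow all $m\in\N$. The eigenvalues of $L$ are now all the multiples
of $2\pi/T$, so $e=2n([KT/2\pi]+1)$. Put
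\[
i(y^m)=i_1(\gamma|_{[0,T]})-n,\qquad\nu(y^m)=\nu_1(\gamma|_{[0,T]}).
\]
Define $\hat i,k_l,\chi,\hat\chi$ and $M_q$ from these as before, using all iterates.

\begin{theorem}\label{all}
The numbers $\hat\chi(y_j)$ are well defined and rational, and
\begin{equation}\label{res2}
\sum_{\hat i(y_j)>0}\frac{\hat\chi(y_j)}{\hat i(y_j)}=\frac12,\qquad\qquad
\sum_{\hat i(y_j)<0}\frac{\hat\chi(y_j)}{\hat i(y_j)}=0 .
\end{equation}
Moreover, whether or not the $M_q$ are finite,
\begin{equation}\label{weak}
M_q\le\beta_q+M_{q-1}+M_{q+1}\qquad\text{for all }q\in\Z .
\end{equation}
\end{theorem}

\begin{proof}
In \eqref{ker}, replace $P$ by $S=\gamma(\tau)|_{\xi_0}$. By (I1) and (I2), $\cQ$ has index
$e+i(y^m)$, we have $|i(y^m)-m\hat i(y)|\le2n$, and the parity of $i(y^m)$ depends only on that
of $m$. Three further points of the proof change, because $m$ may be even and $L$ has a
kernel.

\smallskip
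{\it Orientations.} In Step 3 of Proposition \ref{local}, the generator $g$ of $\Z_m$ acts on a
negative space of dimension $e+i(y^m)$. Its fixed subspace has as dimension the index of $\cQ$
on $\tau$-periodic functions, which is congruent to $i(y)$ modulo $2$. So its determinant is
$(-1)^{i(y^m)-i(y)}$, and
\begin{equation}\label{sign}
k_l(y^m)=\dim\big\{\alpha\in C_l(f_m,0) : g\alpha=(-1)^{i(y^m)-i(y)}\alpha\big\}.
\end{equation}
The proof of Proposition \ref{period} now shows that
\begin{equation}\label{same}
k_l(y^m)=k_l(y^{m'})\quad\text{if }m'\mid m,\ \ \nu(y^m)=\nu(y^{m'}),\ \
i(y^m)\equiv i(y^{m'})\pmod2 .
\end{equation}
Taking $p$ even in that proof gives periodicity.

\smallskip
{\it Compactness.} Choose $\epsilon>0$ less than all periods, and so small that $\epsilon H'$ has a
Lipschitz constant $\eta<2\pi$. In Section 4 take $h(s)=\epsilon s+(a-\epsilon)s/(1+s)$ and
$K>\eta$. Now $h'$ decreases from $a$ to $\epsilon$. Since $h$ is concave, $h(0)=0$ and
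$h(s)\ge as/(1+s)$, the description of the critical orbits and Lemma \ref{sandwich}(ii) are
unchanged. A Palais--Smale sequence satisfies $Lz_i=\epsilon H'(z_i)+O(1)$ in $E$. If
$\|z_i\|\to\infty$, a subsequence of $z_i/\|z_i\|$ converges to a nonzero solution of
$Lz=\epsilon H'(z)$. This gives a closed characteristic of period $\epsilon$, which is impossible.
So $z_i$ is bounded in $X$, and we conclude as before.

\smallskip
{\it Lemma \ref{sandwich}(i).} Let $\Psi_\infty$ be the dual action of $\epsilon H$. It is
homogeneous of degree two, and $\Psi_\infty-a\le\Psi\le\Psi_\infty$. With $\Psi_\infty$ in place of
$Q_0$, the earlier argument shows that $X^{-2a}$ has the equivariant homology of
$\{\Psi_\infty<0\}$. Let $U=U_\eta$, which has dimension $e$. The function $\Psi_\infty-Q_\eta$ is
convex and nonnegative, and $Q_\eta\ge0$ on $U^\perp$. So $\Psi_\infty$ is nonnegative on $U^\perp$
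and convex on each translate of it. Also $\Psi_\infty\le Q_{\epsilon/r_2^2}<0$ on $U\setminus0$.
Hence linear projection deforms $\{\Psi_\infty<0\}$ onto $U\setminus0$, and (i) follows.

\smallskip
Thus Proposition \ref{morse} holds. In the final count all $m$ occur, so $N/(2\hi)$ becomes
$N/\hat i$. This gives \eqref{res2}. Finally, for large $\lambda$,
\[
M_q(\lambda)\le\beta_q+\Delta_{q+1}+M_{q+1}(\lambda)+M_{q-1}(\lambda)\le\beta_q+M_{q+1}+M_{q-1},
\]
which gives \eqref{weak}.
\end{proof}

\section{Proof of Theorem \ref{stab}}

Let $n=2$, and let $y_1,y_2$ be the two prime closed characteristics. By \eqref{res}, at least
one is symmetric. The map $y\mapsto-y$ permutes the two, so both are symmetric.

Let $y$ be either of them, and put $\theta=\hat i(y)/2$. By \eqref{bott}, $\hi(y)=\theta$. The matrix
$\gamma(\tau)$ is conjugate to the symplectic sum of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $S$ (\cite{HuL}, Lemma 3.3). Since
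$S=P^2$ is a square in ${\rm SL}(2,\R)$, it is of one of three types. For these, Long's iteration
formula (\cite{Lo1}; \cite{Lo2}, Section 8.1 and Theorem 8.3.1) reads as follows.
\begin{itemize}
\item[(E)] $S$ is conjugate to a rotation. Then its eigenvalues are $e^{\pm2\pi\sqrt{-1}\,\theta}$
and $i(y^m)=2\lceil m\theta\rceil-4$. The nullity $\nu(y^m)$ is $3$ if $m\theta\in\Z$, and $1$
otherwise.
\item[(P)] $S\ne I$ is unipotent. Then $\theta\in\Z$ and $\nu(y^m)=2$.
\item[(H)] $S$ has positive eigenvalues different from $1$. Then $\theta\in\Z$,
$i(y^m)=2m\theta-3$ and $\nu(y^m)=1$.
\end{itemize}
Only type (H) is not elliptic.

For an isolated critical point in $\R^d$, the group $C_0$ is nonzero only at a local minimum and
$C_d$ only at a local maximum. In these cases that group is $\Q$ and all the others vanish
(\cite{MaW}, Chapter 8). By \eqref{sign}, it follows that $|\chi(y^m)|\le1$ if $\nu(y^m)\le2$. If
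$\nu(y^m)=3$, then $i(y^m)$ is even and $\chi(y^m)=k_0-k_1+k_2\le1$. So always $\hat\chi(y)\le1$.

Suppose that $y_2$ is of type (H). From now on write $d=\hat i(y_2)/2\in\Z$ and
$\theta=\hat i(y_1)/2$. By \eqref{sign}, each $y_2^m$ contributes exactly $1$ to $M_{2md-3}$, and
$\hat\chi(y_2)=-1$.

\medskip
{\bf Claim.} {\it $d=1$ and $\theta=\frac12$.}

The first identity in \eqref{res2} forces $\theta>0$, and then the second forces $d\ge0$. If $d=0$,
then $M_{-3}=\infty$ while $M_{-4}$ and $M_{-2}$ are finite, contrary to \eqref{weak}. So $d\ge1$,
and \eqref{res2} becomes
\begin{equation}\label{key}
\frac{\hat\chi(y_1)}\theta=1+\frac1d .
\end{equation}
Hence $0<\theta\le d/(d+1)<1$, and $y_1$ is of type (E). All indices are now at least $-2$, so
$M_{-3}=0$ and \eqref{weak} gives
\begin{equation}\label{low}
M_{-2}\le M_{-1}.
\end{equation}
Each $y_1^m$ with $m\theta<1$ contributes $1$ to $M_{-2}$. The iterates of $y_2$ contribute $1$ to
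$M_{-1}$ if $d=1$, and nothing if $d>1$.

Suppose $1/\theta\notin\N$. Then every iterate of $y_1$ has nullity $1$ and even index, or has index
at least $0$. None of them contributes to $M_{-1}$. So $1\le M_{-2}\le M_{-1}\le1$, and $d=1$. But
then $\theta<\frac12$ and $M_{-2}\ge2$, a contradiction.

Thus $\theta=1/p$ for an integer $p\ge2$. Write $k_l=k_l(y_1^p)$. By \eqref{same}, the left side of
\eqref{key} is the integer $p-1+k_0-k_1+k_2$. So $d=1$ and this integer is $2$. Inequality
\eqref{low} reads $p-1+k_0\le k_1+1$, which gives $k_2\ge1$. Therefore $k_2=1$, $k_0=k_1=0$ and
$p=2$. The claim is proved.

\medskip
The last step is that of Subcase 1.2 in \cite{LL2}. For $y_1$ we have $P^2=-I$, so no odd power of
$P$ has the eigenvalue $1$. Hence $\hc(y_1)=\pm1$, while $\hi(y_1)=\frac12$.

For $y_2$, the path $\psi=\gamma|_{[0,\tau/2]}$ ends at a matrix whose only eigenvalue of modulus one
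is $-1$. By (I2), $i_\omega(\psi)$ is constant for $\omega\ne-1$, and so it equals its mean
$\hi(y_2)=1$. Since $i_1(\psi^2)=i(y_2)+2=1$, formula \eqref{bott} gives $\bar i(y_2)=0$. As
$\bar\nu(y_2^m)=1$ for all odd $m$, we get $\hc(y_2)=1$.

The first identity of Theorem \ref{main} now says $\pm2+1=1$, which is false. So neither closed
characteristic is of type (H), and both are elliptic. \qed

\end{document}
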